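\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title[Potentials for the Riemann zeros and the primes]{The roughness of Schr\"odinger potentials whose eigenvalues are the Riemann zeros or the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional potentials whose eigenvalues are the ordinates of the zeta zeros, or the primes, below a height $E$. On numerical grounds they have been described as a smooth well plus a fractal of dimension $1.5$ (zeros) or $1.8$ (primes), whereas Ramani, Grammaticos and Caurier conjectured dimension $2$. We prove that, however the potential is chosen, it differs from the smooth well by at least $cE^{3/4}$ in $L^2$, and that the dressing transformation attains this exponent. We also find the $L^2$ modulus of continuity of the dressed fluctuation at all scales. In mean square over the well, its dimension is $2$ at all scales above the wavelength. The upper bounds are unconditional for zeros fitted to any power accuracy. For the primes they are equivalent to the Riemann hypothesis. It follows that neither sequence is the spectrum of the smooth well plus a bounded or uniformly continuous function, or of an even single-well potential.
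\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the inverse spectral problem for the operator $H_V=-\partial_x^2+V(x)$ on the line when the prescribed eigenvalues are either the positive ordinates $\gamma_n$ of the zeros of the Riemann zeta function or the prime numbers. The smooth part of either counting function is the Weyl law of an explicit even well $U$, found by Wu and Sprung \cite{WS} for the zeros and by Mussardo \cite{Mus} for the primes. To reproduce the individual levels one has to add a fluctuation $W=V-U$. The problem is to find how large and how irregular $W$ is.

Motivated by the Hilbert--P\'olya conjecture, Wu and Sprung fitted $500$ zeros and reported that the potential is a fractal of dimension $1.5$. Ramani, Grammaticos and Caurier \cite{RGC} inserted many more levels by the \emph{dressing transformation}. Their levels had random matrix statistics, and the outcome led them to conjecture that the dimension tends to $2$. This was disputed in \cite{WS2}. Van Zyl and Hutchinson \cite{vZH} took up the question ``What is the fractal dimension for the Riemann zeros potential?'' and also asked if the answer depends on the method of inversion. With up to $40000$ levels they obtained $1.5$ for the zeros and $1.8$ for the primes, and \cite{SvZH} found nearly the same values with $10^5$ levels. See also \cite{Sek}, the survey \cite{SH}, and \cite{CMT} for an optical realization of the prime potential. As far as we know, the evidence on all sides has been numerical or heuristic.

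We answer these questions with roughness measured in mean square. Put
\[
\omega(f,h)=\sup_{0<t\le h}\|f(\cdot+t)-f\|_{L^2(\R)} .
\]
If $\omega(f,h)$ scales like $h^\alpha$ in a range of $h$, we call $2-\alpha$ the \emph{mean square dimension} of $f$ in that range. This is the variogram notion of dimension, which agrees with the box dimension for fractional Brownian motion (see \cite{GSP}). For the potential obtained by dressing with the levels below $E$ we show that
\begin{equation}\label{intro}
\|W\|_{L^2}=E^{3/4+o(1)},\qquad \omega(W,h)=E^{3/4+o(1)}\min\{1,h\sqrt E\},
\end{equation}
uniformly in $h>0$. Thus $W$ is smooth below the wavelength $E^{-1/2}$ and has dimension $2$ above it. No range of scales carries dimension $1.5$ or $1.8$.

For the primes, (\ref{intro}) is equivalent to the Riemann hypothesis. For the zeros, an exact fit is possible only if the ordinates are distinct. Then (\ref{intro}) holds provided that their gaps are at least $\exp(-\gamma_n^{o(1)})$. Without any hypothesis, it holds for suitable fits of accuracy $E^{-A}$, for any fixed $A>0$. If the accuracy is a small fixed fraction of the mean spacing, the factors $E^{o(1)}$ become constants.

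The lower bound $\|W\|_{L^2}\ge cE^{3/4}$ is unconditional for both sequences and holds for \emph{every} potential with these levels, so it does not depend on the method of inversion. In particular, no potential of the form $U$ plus a bounded or uniformly H\"older function has the whole sequence as its spectrum. No even single-well potential has it either.

We stress the scope of these statements. The numerical values above come from box counting on a fixed window near the origin, while we work in $L^2$ over the whole well. We do not determine the box dimension on a fixed window (see Remark \ref{rem:scope}).

The upper bounds rest on the determinant formula that inserts finitely many eigenvalues without creating reflection. We bound the logarithm of the determinant by a Coulomb energy of the inserted levels, and convexity of $U$ converts this into bounds on $W$ and $W'$. The lower bound comes from a local sum rule, which shows that a small $W$ cannot produce the many long gaps present in both sequences.

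Our notation is as follows. We write $\|\cdot\|$ for the $L^2$ norm, $a_+=\max\{a,0\}$ and $\log^+=(\log)_+$. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means $cg\le f\le Cg$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $E$. Potentials are real, locally square integrable, and limit point at $\pm\infty$.

Section \ref{sec:tools} collects the setting and the tools. The upper bound is proved for general convex wells in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}. In Section \ref{sec:arith} we combine the two for the zeros and the primes.

\section{Setting and main tools}\label{sec:tools}

\subsection{The two sequences}
Throughout, $e_1\le e_2\le\dots$ is either the sequence $(\gamma_n)$, counted with multiplicity, or the sequence of primes. The respective densities are
\[
\rho(\lambda)=\frac1{2\pi}\log\frac\lambda{2\pi},\qquad \rho(\lambda)=\frac1{\log\lambda}.
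\]
For large $E$ we put
\[
d=1/\rho(E),\qquad N=\#\{n:e_n<E\}\sim E/d .
\]
We use the following known facts. With $S(t)=\pi^{-1}\arg\zeta(\frac12+\ii t)$, the number of $\gamma_n\le t$ is $\int_{21}^t\rho+S(t)+O(1)$, and $S(t)=O(\log t)$ \cite{Tit}. Unconditionally, by Selberg \cite{Sel} and by Fujii and Tsang \cite[Theorem 4]{Tsa},
\begin{gather}
\int_0^TS(t)^2\dd t\le CT\log\log T,\label{selberg}\\
\int_0^T|S(t+h)-S(t)|^6\dd t\le CT\log^3(3+h\log T),\qquad 0<h<1.\label{fujii}
\end{gather}
On the Riemann hypothesis, $\Theta(t)=\sum_{p\le t}\log p-t$ is $O(\sqrt t\log^2t)$, and by \cite[Lemma 6]{SV}
\begin{equation}\label{SV}
\int_T^{2T}|\Theta(t+h)-\Theta(t)|^2\dd t\le ChT\log^2(2T/h),\qquad 1\le h\le T .
\end{equation}

\begin{lemma}[long gaps]\label{lem:gaps}
There is $c_0\in(0,1)$ such that, for all large $E$, the intervals $(e_n,e_{n+1})\subset(0,E)$ of length at least $(1+c_0)d$ have total length at least $c_0E$.
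\end{lemma}

\begin{proof}
For the zeros this follows from the unconditional theorem of Selberg and Fujii: for some $A>1$ and all large $E$, at least $cN$ of the gaps below $E$ exceed $2\pi A/\log E$. See \cite[Section 9.26]{Tit} or \cite[Theorem 1]{STT}.

For the primes we use the sieve argument of Erd\H os \cite{Erd}. The number of $p\le E$ with $p+k$ prime is at most $C(k/\phi(k))E/\log^2E$, where $\phi$ is Euler's function \cite[Chapter 3]{MV}. Since $k/\phi(k)$ has a finite mean value, for fixed $\beta\in(0,1)$ and large $E$ at most $C\beta N$ of the numbers $g_n=(e_{n+1}-e_n)/d$, $n<N$, lie in $[1-\beta,1+\beta]$. For small $\beta$ this gives $\sum|g_n-1|\ge\beta N/3$. As $\sum(g_n-1)=o(N)$, we get $\sum(g_n-1)_+\ge\beta N/7$. The terms with $g_n<1+\beta/14$ contribute at most $\beta N/14$. Hence $c_0=\beta/15$ works.
\end{proof}

We fix $\varepsilon_0=c_0/4$.

\subsection{The semiclassical well}
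Following \cite{WS,Mus}, define an even function $U$ by $U(\pm X(\lambda))=\lambda$, where
\begin{equation}\label{X}
X(\lambda)=\int_{21}^\lambda\frac{\rho(t)\dd t}{\sqrt{\lambda-t}},\qquad\lambda\ge21 .
\end{equation}
The bottom level is a free parameter of the construction. Our choice $21>\mathrm e^3$ makes convexity easy to check.

\begin{lemma}\label{lem:U}
The well $U$ is smooth and convex, $U'>0$ on $(0,\infty)$, and
\begin{equation}\label{weyl}
N_U(\lambda):=\frac1\pi\int_\R(\lambda-U)_+^{1/2}\dd x=\int_{21}^\lambda\rho,\qquad\lambda\ge21 .
\end{equation}
As $E\to\infty$ we have $X(E)\sim2\sqrt E\rho(E)$, and $U(X(E)y)/E\to y^2$ uniformly for $|y|\le1$. Moreover,
\begin{equation}\label{slope}
U'(X(E))\le Cd\sqrt E,\qquad \int_{-X(E)}^{X(E)}U'^2\le CdE^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j(t)=\sqrt t\,\rho(21+t)$, $\lambda=21+t$ and $y=t/\lambda$. For the zeros and the primes respectively, $t^2j''/j$ equals
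\[
-\frac14+\frac{y-y^2}{\log(\lambda/2\pi)},\qquad -\frac14-\frac{y-y^2}{\log\lambda}+\frac{2y^2}{\log^2\lambda}.
\]
Both expressions are negative. So $j$ is concave and unbounded, hence increasing. The same then holds for
\[
X(21+t)=\int_0^1\frac{j(t\sigma)\dd\sigma}{\sqrt{\sigma(1-\sigma)}}.
\]
Since $X(21+t)/\sqrt t$ is smooth and positive at $t=0$, the well is smooth at the origin too. Formula (\ref{weyl}) is Abel's inversion of (\ref{X}), and the asymptotic statements follow from the slow variation of $\rho$. By concavity $X'(E)\ge(X(2E)-X(E))/E\ge c/(d\sqrt E)$, which gives (\ref{slope}).
\end{proof}

\subsection{The dressed potential}
Let $\Lambda=\{\lambda_1,\dots,\lambda_N\}$ consist of distinct points of $(0,E)$, and set $\kappa_n=\sqrt{E-\lambda_n}$. The binary Darboux transformation, or double commutation \cite{GT}, inserts these eigenvalues below the constant potential $E$. The result is the Kay--Moses potential \cite{KM}
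\begin{gather*}
V_\Lambda=E-v,\qquad v=2\ell'',\\
\ell(x)=\log\det\Big(\delta_{mn}+c_mc_n\int_x^\infty \mathrm e^{-(\kappa_m+\kappa_n)y}\dd y\Big).
\end{gather*}
It is reflectionless and has spectrum $\Lambda\cup[E,\infty)$. We take the norming constants
\[
c_n^2=2\kappa_n\prod_{m\ne n}\Big|\frac{\kappa_m+\kappa_n}{\kappa_m-\kappa_n}\Big| ,
\]
which make $V_\Lambda$ even. This is the potential computed in \cite{RGC,vZH,SvZH}. Expanding in principal minors and using Cauchy's determinant, we get
\begin{equation}\label{hirota}
\mathrm e^{\ell(x)}=\sum_{J\subset\{1,\dots,N\}}\exp\Big(-2x\sum_{n\in J}\kappa_n+\sum_{m\in J,\,n\notin J}g(\kappa_m,\kappa_n)\Big),
\end{equation}
where $g(\kappa,\kappa')=\log|(\kappa+\kappa')/(\kappa-\kappa')|$. We need the trace formulas \cite{ZF}
\begin{equation}\label{trace}
\int v=4\sum\kappa_n,\qquad \int v^2=\frac{16}3\sum\kappa_n^3,\qquad \int(2v^3-v'^2)=\frac{64}5\sum\kappa_n^5,
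\end{equation}
and the standard bound $0\le v\le2\max\kappa_n^2\le2E$ for reflectionless potentials \cite{Lun}.

\subsection{The kernel $g$}
For compactly supported finite signed measures on $[0,\infty)$ put
\[
G\alpha(\kappa)=\int g(\kappa,\kappa')\dd\alpha(\kappa'),\qquad\langle\alpha,\beta\rangle=\int G\alpha\dd\beta .
\]
Let $\sigma^a$ be the measure $\pi^{-1}\kappa(a^2-\kappa^2)^{-1/2}\dd\kappa$ on $(0,a)$. Its moments of order $1,3,5$ are $a^2/4$, $3a^4/16$, $5a^6/32$. An integration by parts turns $G\sigma^a$ into the Hilbert transform of a semicircle:
\begin{equation}\label{semi}
G\sigma^a(\kappa)=\frac1\pi\,\mathrm{p.v.}\!\int_{-a}^a\frac{\sqrt{a^2-t^2}}{\kappa-t}\dd t=\kappa-(\kappa^2-a^2)_+^{1/2}.
\end{equation}

We split $g$ into scales in the manner of Fefferman and de la Llave \cite{FL}:
\begin{equation}\label{split}
g=\int_0^\infty g_r\frac{\dd r}{r^2},\qquad g_r(\kappa,\kappa')=(r-|\kappa-\kappa'|)_+-(r-\kappa-\kappa')_+\ge0 .
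\end{equation}
The form $\langle\cdot,\cdot\rangle_r$ with kernel $g_r$ is positive semidefinite. Indeed, $(r-|x-y|)_+$ is the measure of the set of $t$ with $x,y\in(t,t+r)$. Integrating this against the odd extension of $\alpha$ in both variables gives
\begin{equation}\label{psd}
\langle\alpha,\alpha\rangle_r=\tfrac12\|s_\alpha(\cdot+r)-s_\alpha\|^2,\qquad s_\alpha(t):=\alpha([|t|,\infty)).
\end{equation}

\subsection{A local sum rule}
The next lemma belongs to the circle of ideas of Deift and Killip \cite{DK}. Localization in energy is due to Killip \cite{Kil}, and potentials with a square integrable derivative were treated by Denisov \cite{Den}. We include a proof because we need constants independent of the length of the interval.

\begin{lemma}\label{lem:transfer}
For $0<\delta\le1/4$ there are $\epsilon_\delta,C_\delta>0$ with the following property. Let $q=q_0+q_1$ on $[a,b]$, with $q_0,q_1$ real, $q_0$ absolutely continuous, and
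\[
-1\le q_0\le1-\delta/2,\qquad \|q_0'\|^2+\|q_1\|^2\le\epsilon\le\epsilon_\delta .
\]
For $1\le z\le2$ and a real solution $f\not\equiv0$ of $-f''+qf=zf$, put $p=\sqrt{z-q_0}$ and $r=(pf^2+f'^2/p)^{1/2}$. Let $M(z)$ be the maximum of $|\log(r(a)/r(b))|$ over all such $f$. Then
\begin{equation}\label{M}
\int_1^2\big(1-\mathrm e^{-2M(z)}\big)\dd z\le C_\delta\sqrt\epsilon .
\end{equation}
If $b-a\ge1/\epsilon$, then also
\begin{equation}\label{equi}
\int_a^bf^2\ge(1-C_\delta\epsilon)\int_a^b\frac{r^2}{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\delta$. Allow $z=\xi+\ii\eta$ with $1-\delta/4\le\xi\le3$ and $0\le\eta\le1$. Then $\operatorname{Re}p\asymp|p|\asymp1$ and $\operatorname{Im}p\asymp\eta$. For any solution $f$, the functions $f_\pm=p^{-1/2}(f'\pm\ii pf)$ satisfy
\begin{equation}\label{system}
f_\pm'=\pm\ii\tilde pf_\pm+\beta_\pm f_\mp,\qquad \tilde p=p-\frac{q_1}{2p},\qquad\beta_\pm=\frac{\pm\ii q_1-p'}{2p}.
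\end{equation}
Take the solution with $f_-(a)=1$, $f_+(a)=0$. Set $y(x)=f_-(x)\exp(\ii\int_a^x\tilde p)$ and $F(z)=y(b)$. The function $F$ is analytic.

For real $z$ the transfer matrix of (\ref{system}) lies in $SU(1,1)$ and has singular values $\mathrm e^{\pm M}$. Hence $|F|=\cosh M\ge1$. For $\eta>0$ the quantity $\operatorname{Im}(\bar ff')$ is negative at $a$ and has derivative $-\eta|f|^2$. This excludes $f'(b)=\ii p(b)f(b)$. So $F$ has no zeros, and $L=\log|F|$ is harmonic up to the real axis.

By (\ref{system}),
\[
y(x)=1+\int_a^x\beta_-(s)\int_a^s\exp\Big(2\ii\int_t^s\tilde p\Big)\beta_+(t)y(t)\dd t\dd s .
\]
We have $\operatorname{Im}\tilde p=(1+q_1/(2|p|^2))\operatorname{Im}p\ge c\eta-Cq_1^2$, so the exponential is at most $C\mathrm e^{-c\eta(s-t)}$ in modulus. Since $\|\beta_\pm\|^2\le C\epsilon$, the inequalities of Young and Gronwall give $|F-1|\le\mathrm e^{C\epsilon/\eta}-1$. Thus $L\le C\epsilon/\eta$. If $\epsilon$ is small, then also $|L|\le C\epsilon$ on the line $\eta=\eta_0:=\delta/8$. Apply Harnack's inequality to $2C\epsilon/\eta-L$ in the disc with center $\xi+\ii\eta_0$ and radius $\eta_0-\eta/2$. It yields
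\[
|L(\xi+\ii\eta)|\le C\epsilon/\eta^2,\qquad 1-\delta/8\le\xi\le5/2,\quad0<\eta\le\eta_0 .
\]

Choose a smooth $\chi\ge0$ supported in $(1-\delta/8,5/2)$ with $\chi=1$ on $[1,2]$. Choose a smooth $\chi_0$ equal to $1$ near $0$ and vanishing for $\eta\ge\eta_0/2$. The function $\Psi=(\eta\chi(\xi)-\eta^3\chi''(\xi)/6)\chi_0(\eta)$ satisfies $\nabla^2\Psi=O(\eta^3)$. By Green's formula,
\[
\int_1^2\log\cosh M\le\int L(\xi)\chi(\xi)\dd\xi=-\iint_{\eta>0}L\,\nabla^2\Psi\le C\epsilon .
\]
Since $(1-\mathrm e^{-2M})^2\le C\log\cosh M$, this proves (\ref{M}).

For (\ref{equi}), cut $[a,b]$ into intervals $I$ with $1/\epsilon\le|I|\le2/\epsilon$. On each of them $\int_I(|q_0'|+|q_1|)\le2$. As $|r'|\le|\beta_-|r$, the function $r$ varies on $I$ by a bounded factor. Using $(ff')'=f'^2+(q_1-p^2)f^2$, we find
\[
\int_I\Big(\frac{r^2}p-2f^2\Big)=\frac{ff'}{p^2}\Big|_{\partial I}+\int_I\Big(\frac{2p'ff'}{p^3}-\frac{q_1f^2}{p^2}\Big).
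\]
The right side is $O(\sup_Ir^2)=O(\epsilon\int_Ir^2/p)$. Summation over $I$ finishes the proof.
\end{proof}

\section{Inserting eigenvalues into a convex well}\label{sec:upper}

No arithmetic is involved in this section. Let $U\ge0$ be any even convex $C^2$ function with $U'>0$ on $(0,\infty)$. Let $E=U(X)$ with $X>0$, and let $\Lambda$ be any set of $N$ points of $(0,E)$. Put
\[
u=(E-U)_+,\qquad W_\Lambda=V_\Lambda-\min\{U,E\}=u-v .
\]
We compare the counting measure of the $\kappa_n$ with its semiclassical counterpart:
\[
\nu=\sum_n\delta_{\kappa_n},\qquad\varphi=\int_{-X}^X\sigma_y\dd y,\qquad\sigma_y:=\sigma^{\sqrt{u(y)}},\qquad\mu=\nu-\varphi .
\]
We identify $\varphi$ with its density. With $N_U$ defined as in (\ref{weyl}), the function $s=s_\mu$ of (\ref{psd}) is
\[
s(\kappa)=\Delta(E-\kappa^2),\qquad\Delta(\lambda):=\#\{n:\lambda_n\le\lambda\}-N_U(\lambda),\quad\lambda\le E .
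\]

\begin{theorem}[cost of dressing]\label{thm:upper}
For any $r_0>0$ let
\begin{align*}
R&=N\log2+r_0\|\varphi\|^2+\sum_{m<n}\log^+\frac{r_0}{|\kappa_m-\kappa_n|}+\frac18\int_{r_0}^\infty\|s(\cdot+r)-s\|^2\frac{\dd r}{r^2},\\
B&=U'(X)R+\sum_n(U(0)-\lambda_n)_+^{3/2}.
\end{align*}
Then
\[
\|W_\Lambda\|^2\le8B,\qquad\|V_\Lambda'\|^2\le112\,EB .
\]
\end{theorem}

The number $R$ plays the role of a logarithmic energy of the charges $\kappa_n$ in the neutralizing background $\varphi$. For the zeta zeros it will be of order $N$, while $\ell(0)$ is of order $N^2$.

\begin{proof}
Set $w=v-u$. By (\ref{trace}) and the moments of $\sigma^a$,
\begin{equation}\label{trace2}
\begin{gathered}
\int w=4\int\kappa\dd\mu,\qquad\|w\|^2+2\int uw=\frac{16}3\int\kappa^3\dd\mu,\\
\|v'\|^2=2\int(v^3-u^3)-\frac{64}5\int\kappa^5\dd\mu .
\end{gathered}
\end{equation}
So we need to bound $\int uw$ from below and $\int u^2w$ from above.

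We start with the determinant. Fix $x\in[0,X]$ and put
\[
\psi_x=\int_x^X\sigma_y\dd y,\qquad\chi_x=\varphi-\psi_x,\qquad b_y(\kappa)=(\kappa^2-u(y))_+^{1/2}.
\]
By (\ref{semi}), $G\sigma_y=\kappa-b_y$. Since $u$ is even,
\begin{equation}\label{EL}
k_x(\kappa):=-2x\kappa+G\chi_x-G\psi_x=-2\int_0^xb_y(\kappa)\dd y\le0 .
\end{equation}
Moreover, $k_x$ vanishes on $[0,\sqrt{u(x)}]$, which contains the supports of $\psi_x$ and $\sigma_x$. The function
\[
\Phi(x)=-2x\int\kappa\dd\psi_x+\langle\psi_x,\chi_x\rangle
\]
vanishes at $X$, and $\Phi'=-2\int\kappa\dd\psi_x-\int k_x\dd\sigma_x=-\frac12\int_x^Xu$. Since $\ell$ and $\ell'$ vanish at $+\infty$, it follows that
\begin{equation}\label{D}
D(x):=\int_x^\infty(y-x)w(y)\dd y=2\ell(x)-2\Phi(x),\qquad0\le x\le X .
\end{equation}

For $J\subset\{1,\dots,N\}$ let $\nu_J=\sum_{n\in J}\delta_{\kappa_n}$, $\alpha=\nu_J-\psi_x$ and $\beta=\nu_{J^c}-\chi_x$. Then $\alpha+\beta=\mu$, and the exponent indexed by $J$ in (\ref{hirota}) equals
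\begin{equation}\label{exponent}
\Phi(x)+\int G\psi_x\dd\mu+\int k_x\dd\alpha+\langle\alpha,\beta\rangle .
\end{equation}
The third term is $\int k_x\dd\nu_J\le0$. We split the last term by (\ref{split}). For $r>r_0$, positive semidefiniteness and (\ref{psd}) give
\[
\langle\alpha,\beta\rangle_r\le\tfrac14\langle\mu,\mu\rangle_r=\tfrac18\|s(\cdot+r)-s\|^2 .
\]
For $r\le r_0$, the inequality $g_r\ge0$ gives
\[
\langle\alpha,\beta\rangle_r\le\langle\nu_J,\nu_{J^c}\rangle_r+\langle\psi_x,\chi_x\rangle_r\le\sum_{m<n}(r-|\kappa_m-\kappa_n|)_++r^2\|\varphi\|^2 .
\]
Integration in $r$ shows that $\langle\alpha,\beta\rangle\le R-N\log2$. The sum (\ref{hirota}) has $2^N$ terms, so
\begin{equation}\label{Dbound}
D(x)\le2\int G\psi_x\dd\mu+2R,\qquad0\le x\le X .
\end{equation}

Now we use convexity. Let $f$ be a polynomial that is concave and nondecreasing on $[0,E]$, with $f(0)=0$. On $[0,X]$ the function $F=f(u)$ satisfies $F''\le0$, $F'(0)=F(X)=0$ and $F'(X)=-f'(0)U'(X)$. Since $D''=w$,
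\[
\int_0^XFw=F(0)\int_0^\infty w+f'(0)U'(X)D(X)+\int_0^XF''D .
\]
The first term on the right is $2F(0)\int\kappa\dd\mu$. The second is nonnegative because $w=v\ge0$ beyond $X$. In the third we apply (\ref{Dbound}), together with
\begin{align*}
\int_0^XF''(x)G\psi_x(\kappa)\dd x&=\int_0^XF'(y)(\kappa-b_y(\kappa))\dd y\\
&=-F(0)\kappa+\int_0^{u(0)}f'(t)(\kappa^2-t)_+^{1/2}\dd t .
\end{align*}
The terms containing $F(0)$ cancel. Replacing the upper limit $u(0)$ by $\kappa^2$ changes nothing on the support of $\varphi$. At $\kappa_n$ it increases the last integral by at most $f'(0)(U(0)-\lambda_n)_+^{3/2}$. By evenness we arrive at
\begin{equation}\label{key}
\int_\R f(u)w\ge4\int\Big(\int_0^{\kappa^2}f'(t)\sqrt{\kappa^2-t}\dd t\Big)\dd\mu(\kappa)-4f'(0)B .
\end{equation}

The choice $f(t)=t$ gives $\int uw\ge\frac83\int\kappa^3\dd\mu-4B$. By (\ref{trace2}) this means $\|w\|^2\le8B$.

Next take $f(t)=2Et-t^2$. Since $\int uw\le\frac83\int\kappa^3\dd\mu$ by (\ref{trace2}), inequality (\ref{key}) gives
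\[
\int u^2w\le\frac{32}{15}\int\kappa^5\dd\mu+8EB .
\]
Finally, $2(v^3-u^3)=6u^2w+(4u+2v)w^2$ and $4u+2v\le8E$. The last formula in (\ref{trace2}) now yields $\|v'\|^2\le48EB+64EB$.
\end{proof}

Replacing the determinant by its largest term, and comparing that term with the equilibrium measure $\psi_x$, is the method of Lax and Levermore \cite{LL}. They applied it to semiclassically quantized eigenvalues, to leading order. Here the eigenvalues are arbitrary and the error has to be of order $N$. This is possible because the terms linear in $\mu$ cancel exactly against the trace formulas, and because convexity makes the one-sided bound (\ref{Dbound}) sufficient.

\section{Opening long gaps}\label{sec:lower}

We return to the sequence $(e_n)$ and its well $U$, and write $X=X(E)$. The potential in the next theorem need not be even or reflectionless, and it is arbitrary outside $[-X,X]$.

\begin{theorem}[long gaps force roughness]\label{thm:lower}
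There is $c>0$ such that the following holds for all large $E$. Suppose that each point of the spectrum of $H_V$ in $(0,E)$ lies within $\varepsilon_0d$ of some $e_n$. Let $W\in L^2_{\mathrm{loc}}(\R)$ be real and equal to $V-U$ on $[-X,X]$. Put $h_0=E^{-1/2}$ and $\widetilde W(x)=h_0^{-1}\int_0^{h_0}W(x+t)\dd t$. Then
\begin{equation}\label{alt}
\sup_{|x|\le X}|\widetilde W|\ge cE\quad\text{or}\quad\sup_{0<t\le h_0}\int_{-X}^X|W(x+t)-W(x)|^2\dd x\ge cE^{3/2}.
\end{equation}
If $W\in L^2(\R)$, then, with a smaller $c$,
\begin{equation}\label{product}
\|W\|\,\omega(W,h_0)\ge cE^{3/2}.
\end{equation}
In particular, $\int_{-X}^X(V-U)^2\ge cE^{3/2}/2$.
\end{theorem}

\begin{proof}
We will choose $\delta$, then $\epsilon$, then $c$, each sufficiently small, and finally take $E$ large.

Remove a piece of length $\varepsilon_0d$ from both ends of each gap in Lemma \ref{lem:gaps}. The remaining open intervals contain no spectrum. Each has length at least $(1+c_0/2)d$, and together they have length at least $c_0E/2$. Cover $[c_0E/4,E]$ by adjacent windows $[T,(1+\delta^2)T]\subset[c_0E/8,E]$. Every gap has length $o(E)$. So in one of the windows the intervals lying entirely inside fill a proportion at least $c_0/5$. We fix this $T$.

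Rescale by $z=\lambda/T$ and $q(y)=V(y/\sqrt T)/T$. The selected intervals become a set $\Gamma\subset[1,1+\delta^2]$ with
\begin{equation}\label{Gamma}
|\Gamma|\ge\frac{c_0\delta^2}5,\qquad\#\{\text{components of }\Gamma\}\le\frac{|\Gamma|\,T}{(1+c_0/2)d}.
\end{equation}
Let $b=\sqrt{(1-\delta)T}\,X(T)$, so that $b\sim2\sqrt{1-\delta}\,T/d$. On $[-b,b]$ write $q=q_0+q_1$, where $q_0$ and $q_1$ are the rescalings of $U+\widetilde W$ and $W-\widetilde W$.

Suppose that both inequalities in (\ref{alt}) fail. For small $c$ we then have $|\widetilde W|\le\delta^2T$ on $[-X,X]$, and Lemma \ref{lem:U} gives $-1\le q_0\le1-\delta/2$. In $L^2(-X,X)$ we have $\|W-\widetilde W\|^2\le cE^{3/2}$ and $\|\widetilde W'\|^2\le cE^{5/2}$. Together with (\ref{slope}) this gives
\[
\|q_0'\|^2+\|q_1\|^2\le Cc+o(1)\le\epsilon .
\]
So Lemma \ref{lem:transfer} applies on every interval $[y,b]\subset[-b,b]$. Denote the corresponding $M$ by $M(y,z)$. For $z\in\Gamma$, Lemma \ref{lem:U} also gives
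\begin{equation}\label{time}
\int_{-b}^b\frac{\dd y}{2p}\ge(1-o(1))\frac Td\int_{-\sqrt{1-\delta}}^{\sqrt{1-\delta}}\frac{\dd t}{\sqrt{1+2\delta^2-t^2}}\ge\frac Td(\pi-C\sqrt\delta),
\end{equation}
with an absolute constant $C$.

For $z\in\Gamma$ let $\phi_\pm$ be real solutions that are square integrable at $\pm\infty$. Let $\theta_\pm(z)$ be continuous arguments of $\phi_\pm'(b)+\ii p_*\phi_\pm(b)$, where $p_*=\sqrt{1-q_0(b)}$. By the usual Wronskian identity, $\theta_+$ decreases and
\[
\theta_-'(z)=\frac{\int_{-\infty}^b\phi_-^2}{p_*\phi_-(b)^2+\phi_-'(b)^2/p_*}.
\]
There are no eigenvalues in $\Gamma$, so $\theta_--\theta_+$ avoids $\pi\mathbb Z$ there. Hence $\theta_-$ increases by at most $\pi$ on each component of $\Gamma$.

On the other hand, $1\le p(b)/p_*\le1+\delta$, so the denominator is at most $(1+\delta)r(b)^2$. By (\ref{equi}),
\[
\theta_-'(z)\ge\frac{1-C_\delta\epsilon}{1+\delta}\int_{-b}^b\frac{\mathrm e^{-2M(y,z)}}{2p}\dd y .
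\]
Integrate over $\Gamma$, use (\ref{M}), (\ref{Gamma}) and (\ref{time}), and divide by $|\Gamma|T/d$. This gives
\[
\frac\pi{1+c_0/2}\ge\frac{1-C_\delta\epsilon}{1+\delta}\big(\pi-C\sqrt\delta-C_\delta\sqrt\epsilon\big),
\]
which is false when $\delta$ and then $\epsilon$ are small. This proves (\ref{alt}).

If $W\in L^2(\R)$, then
\[
\|\widetilde W\|_\infty^2\le\|\widetilde W\|\|\widetilde W'\|\le\sqrt E\,\|W\|\,\omega(W,h_0),\qquad\omega(W,h_0)\le2\|W\| .
\]
So either alternative in (\ref{alt}) implies (\ref{product}). The last claim follows by taking $W=0$ outside $[-X,X]$.
\end{proof}

The theorem restricts the potentials that could reproduce the entire sequence.

\begin{corollary}[the whole sequence]\label{cor:nogo}
Suppose that $H_V$ has discrete spectrum with eigenvalues $e_1,e_2,\dots$. Then
\[
\int_{-x}^x(V-U)^2\ge c\,U(x)^{3/2}\qquad\text{for all large }x,
\]
and each of the following is impossible:
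\begin{enumerate}
\item[(a)] $V-U$ is bounded or uniformly continuous;
\item[(b)] $V$ is even and nondecreasing on $[0,\infty)$;
\item[(c)] $V$ is even, continuous and bounded below, and for some $\theta\in(0,1/2)$
\[
|V(x+t)-V(x)|\le C(1+|V(x)|)^\theta\quad\text{when }|t|\le(1+|V(x)|)^{-1/2}.
\]
\end{enumerate}
For the zeros we assume in (c), and only there, that $\gamma_{n+1}-\gamma_n\ge\exp(-\sqrt{\gamma_n})$ for large $n$.
\end{corollary}

\begin{proof}
The integral bound is part of Theorem \ref{thm:lower}. If $V\sim U$ at infinity, the first alternative in (\ref{alt}) fails for $W=V-U$. The increments of $U$ are negligible by (\ref{slope}), so then
\begin{equation}\label{incr}
\sup_{0<t\le h_0}\int_{-X}^X|V(x+t)-V(x)|^2\dd x\ge cE^{3/2}.
\end{equation}
In each case we show that $V\sim U$ and that (\ref{incr}) fails.

(a) Here $V-U=O(1+|x|)$, so $V\sim U$. The increments of $V-U$ are bounded, and $X=E^{1/2+o(1)}$. Thus (\ref{incr}) fails.

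(b) We have $V\to\infty$. To prove $V\sim U$ we may add a constant and assume $V\ge1$. Fix $A>1$ and cut the line where $V$ crosses the levels $A^j$. By Dirichlet--Neumann bracketing, the number of eigenvalues below $\lambda$ lies between $N_{AV}(\lambda)-O(\log\lambda)$ and $N_{V/A}(\lambda)+O(\log\lambda)$. Also $N_{AV}(\lambda)=\sqrt A\,N_V(\lambda/A)$. Letting $A\to1$ we get $N_V(\lambda)\sim\lambda\rho(\lambda)$.

Let $Y(\lambda)=|\{x>0:V(x)\le\lambda\}|$. Then
\[
\int\mathrm e^{-t\lambda}\dd Y=\sqrt{\pi t}\int\mathrm e^{-t\lambda}\dd N_V\sim\sqrt{\pi/t}\,\rho(1/t),\qquad t\to+0 .
\]
Karamata's Tauberian theorem gives $Y(\lambda)\sim2\sqrt\lambda\rho(\lambda)\sim X(\lambda)$, and so $V\sim U$. The increments in (\ref{incr}) are therefore uniformly $o(E)$. By monotonicity their $L^1$ norm is $O(h_0E)$. So the left side of (\ref{incr}) is $o(E^{3/2})$.

(c) Discreteness of the spectrum and the hypothesis force $V\to\infty$. Let $V_*(x)=\min_{y\ge|x|}V(y)$. We claim that $V\sim V_*$. Otherwise there are $\beta\in(0,1)$ and arbitrarily large $x_1<x_2$ with
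\[
m:=V_*(x_1)=V(x_2),\qquad V(x_1)\ge(1+4\beta)m .
\]
Choose $x_0\in(x_1,x_2)$ with $V(x_0)=(1+3\beta)m$. Iterating the hypothesis, we see that $V$ changes by less than $\beta m/2$ within distance $l=cm^{1/2-\theta}$ of $x_0$ and of $x_2$. In particular $x_1<x_0-l$ and $x_0+l<x_2$.

The Dirichlet operator on $[x_0-l,\infty)$ thus has a normalized ground state $f>0$ with energy in $[m,(1+\beta)m]$. On $[x_0-l,x_0+l]$ we have $f''\ge\beta mf$. So $f$ and $f'$ are $O(\exp(-cm^{1-\theta}))$ on $[x_0-l,x_0]$. Cutting $f$ off there and reflecting, we get two approximate eigenfunctions of $H_V$ with disjoint supports. Hence two eigenvalues of order $m$ differ by $O(\exp(-cm^{1-\theta}))$. As $1-\theta>1/2$, this is a contradiction, and the claim follows.

By the min-max principle the eigenvalues of $H_{V_*}$ are asymptotic to $e_n$. The argument in (b) then gives $V\sim V_*\sim U$. Finally, the left side of (\ref{incr}) is $O(XE^{2\theta})=o(E^{3/2})$.
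\end{proof}

\begin{remark}
Suppose that for every fixed $A$ the gaps longer than $Ad$ fill a positive proportion of $(0,E)$. Given $\tau\in(0,1)$, take $b=\tau\sqrt TX(T)$ in the proof of Theorem \ref{thm:lower}. The number $\pi$ in (\ref{time}) becomes $2\arcsin\tau$, which is compensated by a large $A$. So the theorem holds on $[-\tau X,\tau X]$, with $c$ depending on $\tau$. For the primes this gap property follows from the main result of the recent preprint \cite{OAI}. We do not use it elsewhere.
\end{remark}

\section{The zeros and the primes}\label{sec:arith}

In this section we evaluate the bound of Theorem \ref{thm:upper} for our two sequences. Eigenvalues of $H_V$ are simple, while the $\gamma_n$ are not known to be distinct. We therefore allow an error in the fit.

\begin{definition}
For $\varepsilon\ge0$, an $\varepsilon$-fit at height $E$ is a set $\Lambda$ of distinct points $\lambda_1,\dots,\lambda_N$ of $(0,E)$ with $|\lambda_n-e_n|\le\varepsilon d$. We put
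\[
K(\Lambda)=1+\frac1N\sum_{m<n}\log^+\frac d{|\lambda_m-\lambda_n|}.
\]
\end{definition}

\begin{theorem}[size and roughness of the dressed potential]\label{thm:main}
Consider the estimates
\begin{gather}
cE^{3/4}\le\|W_\Lambda\|\le CK^{1/2}E^{3/4},\label{size}\\
cK^{-1/2}\le\frac{\omega(W_\Lambda,h)}{E^{3/4}\min\{1,h\sqrt E\}}\le CK^{1/2}\qquad\text{for all }h>0.\label{modulus}
\end{gather}
There are absolute constants $c,C$ such that the following is true for large $E$.
\begin{enumerate}
\item[(i)] For the zeros, every $\varepsilon_0$-fit satisfies (\ref{size}) and (\ref{modulus}) with $K=K(\Lambda)$. For every $\varepsilon\in(0,\varepsilon_0]$ there is an $\varepsilon$-fit with $K(\Lambda)\le C\log(1/\varepsilon)$.
\item[(ii)] Let $\Lambda$ be the set of primes below $E$. The Riemann hypothesis implies (\ref{size}) and (\ref{modulus}) with $K=\log^4E$. Conversely, the bound $\|W_\Lambda\|\le E^{3/4+o(1)}$, $E\to\infty$, implies the Riemann hypothesis.
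\end{enumerate}
\end{theorem}

\begin{proof}
We first show that both estimates follow from
\begin{equation}\label{goal}
R\le CKN\qquad\text{for }r_0=d/(2\sqrt E).
\end{equation}
By (\ref{slope}), inequality (\ref{goal}) gives $B\le CKE^{3/2}$. Theorem \ref{thm:upper} and (\ref{slope}) then give $\|W_\Lambda\|^2\le CKE^{3/2}$ and $\|W_\Lambda'\|^2\le CKE^{5/2}$. Since $\omega(f,h)\le\min\{2\|f\|,h\|f'\|\}$, the upper bounds follow. Inequality (\ref{product}) gives the lower bound in (\ref{size}), and that in (\ref{modulus}) for $h=h_0$. The latter extends to $h>h_0$ by monotonicity, and to $h<h_0$ because $\omega(f,h_0)\le2(h_0/h)\omega(f,h)$.

We turn to $R$. For $0<\kappa^2<E-21$ we have $\varphi(\kappa)=2\kappa\rho(E-\kappa^2)$. So $\|\varphi\|^2\le CE^{3/2}/d^2$ and $r_0\|\varphi\|^2\le CN$. Since $|\kappa_m-\kappa_n|\ge|\lambda_m-\lambda_n|/(2\sqrt E)$, the sum in $R$ is at most $NK(\Lambda)$. As $s$ is even, the integral in $R$ is at most
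\[
C\iint_{0<\kappa<\kappa'}\frac{|s(\kappa)-s(\kappa')|^2}{r_0^2+(\kappa'-\kappa)^2}\dd\kappa\dd\kappa' .
\]
The function $s$ vanishes beyond $\sqrt E$, so the region $\kappa'>2\kappa$ contributes at most $C\|\Delta\|_\infty^2\log E$. In the remaining region substitute $\lambda=E-\kappa^2$ and $h=\kappa'^2-\kappa^2$. Its contribution is at most
\[
C\int_0^E\int_0^{3E}\frac{|\Delta(\lambda)-\Delta(\lambda-h)|^2}{d^2(1-\lambda/E)+h^2}\dd h\dd\lambda .
\]
For $h\le d$ we bound the denominator below by $d^{5/4}(1-\lambda/E)^{5/8}h^{3/4}$ and use H\"older's inequality in $\lambda$ with exponents $3/2$ and $3$. With
\[
Q_j(h)=\Big(\frac1E\int_0^E|\Delta(\lambda)-\Delta(\lambda-h)|^j\dd\lambda\Big)^{1/j}
\]
we obtain
\begin{equation}\label{R}
R\le C\Big(NK(\Lambda)+\|\Delta\|_\infty^2\log E+N\sup_{h\le d}Q_6(h)^2+E\int_d^{3E}\frac{Q_2(h)^2}{h^2}\dd h\Big).
\end{equation}

(i) For $1\le\lambda<E$ we have
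\[
|\Delta(\lambda)-S(\lambda)|\le C+|S(\lambda+d)-S(\lambda-d)|,
\]
and $\Delta(\lambda)=0$ for $\lambda<1$. Hence $\|\Delta\|_\infty\le C\log E$. By (\ref{fujii}), $Q_2(h)^2\le Q_6(h)^2\le C\log(3+h/d)$ for $h<1$. By (\ref{selberg}), $Q_2(h)^2\le C\log\log E$ for all $h$. Since $N\asymp E\log E$, the last three terms in (\ref{R}) are $O(N)$. This proves (\ref{goal}).

By (\ref{fujii}) again, the number of pairs $m<n\le N$ with $\gamma_n-\gamma_m\le2d$ is at most
\begin{equation}\label{pairs}
\frac1d\int_0^E\#\{n:t<\gamma_n\le t+3d\}^2\dd t\le CN .
\end{equation}
Take $\lambda_n=\gamma_n-\varepsilon d\,\xi_n$, with $\xi_n$ independent and uniform on $[0,1]$. Almost surely this is an $\varepsilon$-fit. Only the pairs counted in (\ref{pairs}) contribute to the sum defining $K(\Lambda)$, each with expectation at most $2+\log(1/\varepsilon)$. So some choice of $(\xi_n)$ has $K(\Lambda)\le C\log(1/\varepsilon)$.

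(ii) The primes are distinct integers. Hence
\[
NK(\Lambda)\le N+N\sum_{k\le d}\log(d/k)\le CE,\qquad\sup_{h\le d}Q_6(h)\le C\log E .
\]
Assume the Riemann hypothesis. Then $\Delta(\lambda)=O(\sqrt\lambda\log\lambda)$. For $21\le t<t+h<E$, partial summation gives
\[
\Delta(t+h)-\Delta(t)=\frac{\Theta(t+h)-\Theta(t)}{\log(t+h)}+O(\sqrt h).
\]
Use (\ref{SV}) dyadically for $t\ge\max\{h,21\}$, and the pointwise bound for smaller $t$. This yields $Q_2(h)^2\le Ch\log^2E$ for $d\le h\le3E$. By (\ref{R}), $R\le CE\log^3E\le CN\log^4E$, which is (\ref{goal}).

Conversely, let $\|w\|\le E^{3/4+o(1)}$. Since $\|u\|\le CE^{5/4}$, the second formula in (\ref{trace2}) gives
\[
\Big|\sum_{p<E}(E-p)^{3/2}-\int_{21}^E\frac{(E-\lambda)^{3/2}}{\log\lambda}\dd\lambda\Big|\le E^{2+o(1)}.
\]
Integrate the difference against $E^{-z-5/2}\dd E$, and divide by the beta function $\mathrm B(z,5/2)$, which has no zeros for $\operatorname{Re}z>0$. We find that
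\[
\sum_pp^{-z}-\int_{21}^\infty\frac{\lambda^{-z}}{\log\lambda}\dd\lambda
\]
extends analytically to $\operatorname{Re}z>1/2$. After differentiation, so does $\zeta'(z)/\zeta(z)+1/(z-1)$. This is the Riemann hypothesis.
\end{proof}

\begin{corollary}[mean square dimension]\label{cor:dim}
Let $E\to\infty$, and let $\Lambda$ be one of the following:
\begin{itemize}
\item the fit to the zeros from Theorem \ref{thm:main}(i) with $\varepsilon=E^{-A}$, where $A>0$ is fixed;
\item the ordinates below $E$, if the $\gamma_n$ are distinct and $\gamma_{n+1}-\gamma_n\ge\exp(-\gamma_n^{o(1)})$;
\item the primes below $E$, on the Riemann hypothesis.
\end{itemize}
Then (\ref{intro}) holds. In particular, for fixed $a<b$,
\[
2-\frac{\log\omega(W_\Lambda,E^{-a})-\log\omega(W_\Lambda,E^{-b})}{(b-a)\log E}\longrightarrow
\begin{cases}2,&b\le1/2,\\1,&a\ge1/2.\end{cases}
\]
\end{corollary}

\begin{proof}
In each case $K=E^{o(1)}$. For the exact ordinates this follows from (\ref{pairs}).
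\end{proof}

Thus, in mean square over the well, the conjecture of \cite{RGC} is correct, and the zeros and the primes have the same exponents. By Theorem \ref{thm:lower}, no other method of inversion can reduce $\|W\|$ by more than the factor $CK^{1/2}$. For the zeros and fixed $\varepsilon\in(0,\varepsilon_0]$, the infimum of $\int_{-X}^X(V-U)^2$ over all potentials whose spectrum below $E$ is an $\varepsilon$-fit is unconditionally of exact order $E^{3/2}$.

\begin{remark}\label{rem:scope}
Our estimates do not locate the fluctuation inside the well, and they do not decide what happens on a fixed window such as the interval $[0,10]$ used in \cite{vZH,SvZH}. That question involves the parity of the counting function. For instance, the trace formula for even potentials reads
\[
V_\Lambda(0)=\int_0^E(-1)^{\#\{n:\,\lambda_n\le\lambda\}}\dd\lambda ,
\]
and we know of no adequate estimates for such integrals for either sequence. Likewise, Corollary \ref{cor:nogo} leaves open whether there is an even continuous potential, with rapidly growing oscillations, whose spectrum is the whole sequence.
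\end{remark}

\end{document}
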